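\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bp{\mathbf{p}}
\newcommand\br{\mathbf{r}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\BB{\mathcal{B}}
\newcommand\NNN{\mathrm{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\hlambda{\widehat{\lambda}}
\newcommand\lmin{\hlambda_{\min}}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{An elementary proof of Poëls' theorem\\ on simultaneous rational approximation}
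\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Poëls determined the joint spectrum of the exponents $\lambda$ and $\lmin$ of simultaneous rational approximation to two real numbers, by means of Roy's realization theorem in parametric geometry of numbers. We give a short direct proof of the full result, extreme values included. The required pairs are obtained by repeatedly solving the equation $\ba\wedge\bz=\bb$ in $\ZZ^3$. Dirichlet's theorem is the only result of Diophantine approximation that we use without proof.
\end{abstract}

{\footnotesize
\textbf{MSC~2020}: 11J13 (Primary), 11J82 (Secondary).

\textbf{Keywords}: simultaneous approximation, Diophantine exponents, joint spectrum, minimal points.\par}

\section{Introduction}

Throughout, $\xi$ and $\eta$ are real numbers such that $1,\xi,\eta$ are linearly independent over $\QQ$. The size and the error of a point $\bx=(x_0,x_1,x_2)\in\RR^3$ are measured by
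\[
\NNN(\bx)=|x_0|\quad\textrm{and}\quad \Delta(\bx)=\max\big(|x_0\xi-x_1|,|x_0\eta-x_2|\big).
\]
Two approximation problems, with parameters $\nu>0$, $\mu\geq0$ and $X>1$, will concern us.

\medskip
\noindent\textbf{Problem $E_{\nu,X}$:} Find $\bx\in\ZZ^3$ with $1\leq\NNN(\bx)\leq X$ and $\Delta(\bx)\leq X^{-\nu}$.

\medskip
\noindent\textbf{Problem $E_{\nu,\mu,X}$:} Find a solution $\bx$ of $E_{\nu,X}$ which also satisfies $\Delta(\bx)\leq\NNN(\bx)^{-\mu}$.

\medskip
The ordinary exponent $\lambda(\xi,\eta)$ is the supremum of those $\nu$ for which $E_{\nu,X}$ is solvable for an unbounded set of $X$. Requiring solvability for all large $X$ defines the uniform exponent $\hlambda(\xi,\eta)$. Dirichlet's theorem states that $E_{1/2,X}$ is solvable for every $X>1$, so both exponents are at least $1/2$.

The second problem is due to Fischler \cite{Fischler} when $\eta=\xi^2$, and to Poëls \cite{Poels} in general. For $0\leq\mu<\lambda(\xi,\eta)$, let $\hlambda_\mu(\xi,\eta)$ be the supremum of those $\nu$ for which $E_{\nu,\mu,X}$ is solvable for all large $X$, or $0$ if there is no such $\nu$. It is a non-increasing function of $\mu$, and Poëls' exponent is
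\[
\lmin(\xi,\eta)=\inf_{0<\mu<\lambda(\xi,\eta)}\hlambda_\mu(\xi,\eta).
\]
Clearly $0\leq\lmin\leq\hlambda\leq\lambda$. Our purpose is to give a simple proof of the main theorem of \cite{Poels}.

\begin{Thm}[Poëls]\label{thm:main}
As $(\xi,\eta)$ ranges over the pairs with $1,\xi,\eta$ linearly independent over $\QQ$, the values of $\big(\lambda(\xi,\eta),\lmin(\xi,\eta)\big)$ are exactly $(1/2,1/2)$ and the pairs $(\lambda,\alpha)$ such that
\begin{equation}\label{eq:spectrum}
0\leq\alpha\leq1,\qquad \frac12<\lambda\leq+\infty,\qquad \frac{\alpha^2}{1-\alpha}\leq\lambda,
\end{equation}
where the last quotient is read as $+\infty$ for $\alpha=1$.
\end{Thm}

The substance of the theorem is that all these values occur. The proof in \cite{Poels} first shows that $\lmin$ is independent of the choice of norms. It then expresses $\lmin$, through Mahler's duality, as an invariant of a successive minimum function, and proves that this invariant is stable under perturbation. Finally it designs two families of $3$-systems, which are turned into pairs $(\xi,\eta)$ by Roy's realization theorem \cite{Roy} for the parametric geometry of numbers of Schmidt and Summerer \cite{SS}.

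None of these tools is needed below. We start from two interlacing sequences $H_0\leq D_0<H_1\leq D_1<\cdots$ and construct directly a pair whose good approximations have sizes about $H_{k-1}D_{k-1}$ and errors about $1/D_k$. The inequalities $D_{k-1}\leq H_k$ allow us to build these approximations, and the inequalities $H_k\leq D_k$ show that there are no substantially better ones. The theorem follows by writing down suitable sequences.

The closest earlier construction is that of Laurent \cite[\S\S4--5]{Laurent}, who determined the spectrum of the four classical exponents in dimension two by alternating families of collinear rational points with families of concurrent rational lines. We use his scheme in its simplest form, with one new line and one new point at each step. In particular, Lemma~\ref{lem:step} is essentially the case $\ell=1$ of his Lemmas~1 and~2, with a shorter proof. From \cite[\S4]{Poels} we keep the idea of making $\lmin$ small by separating the very good approximations with long runs of approximations of exponent close to $1/2$. What we add is the observation that the one-step scheme, with freely prescribed sizes, already reaches the whole spectrum and can be verified in a few lines.

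Section~\ref{sec:constraints} establishes the constraints on the exponents. Section~\ref{sec:construction} contains the construction and the computation of its exponents. The sequences are chosen in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} gathers a few comments.

\section{Constraints on the exponents}\label{sec:constraints}

We write $\norm{\cdot}$ for the Euclidean norm on $\RR^3$, and $\bx\cdot\by$, $\bx\wedge\by$ for the inner and vector products. A point of $\ZZ^3$ is \emph{primitive} if its coordinates have greatest common divisor $1$. Constants implied by $\ll$ and $\gg$ never depend on the running index. For $0<\delta\leq X$, put
\[
\BB(X,\delta)=\{\bx\in\RR^3\;;\;\NNN(\bx)\leq X,\ \Delta(\bx)\leq\delta\}.
\]
Let $\bu=(1,\xi,\eta)$. Every $\bx$ can be written as $x_0\bu+(0,\varepsilon_1,\varepsilon_2)$ with $\max(|\varepsilon_1|,|\varepsilon_2|)=\Delta(\bx)$. Expanding by multilinearity gives the usual estimates
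\begin{align}
\norm{\bx\wedge\by}&\leq(2\sqrt2\,\norm{\bu}+2)X\delta\leq5\norm{\bu}X\delta\qquad\textrm{for }\bx,\by\in\BB(X,\delta),\label{eq:wedge}\\
|\det(\bx,\by,\bz)|&\leq2\big(\NNN(\bx)\Delta(\by)\Delta(\bz)+\NNN(\by)\Delta(\bx)\Delta(\bz)+\NNN(\bz)\Delta(\bx)\Delta(\by)\big).\label{eq:det}
\end{align}
The next result is due to Jarník \cite{Jarnik}. We include the classical argument for completeness.

\begin{Prop}[Jarník]\label{prop:jarnik}
The exponents $\lambda=\lambda(\xi,\eta)$ and $\hlambda=\hlambda(\xi,\eta)$ satisfy $\hlambda\leq1$ and $\hlambda^2/(1-\hlambda)\leq\lambda$.
\end{Prop}

\begin{proof}
The minimum of $\Delta(\bz)$ over the integer points with $1\leq\NNN(\bz)\leq X$ is positive and tends to $0$ as $X\to\infty$. Its successive values $\Delta_1>\Delta_2>\cdots$ are first attained at points $\bp_1,\bp_2,\dots$, called \emph{minimal points}, with first coordinates $1=q_1<q_2<\cdots$. Fix $0<\nu<\hlambda$. Solving $E_{\nu,X}$ with $X=q_{i+1}-1$ gives $\Delta_i\ll q_{i+1}^{-\nu}$. The points $\bp_i$ and $\bp_{i+1}$ are not proportional, because $q_i<q_{i+1}$ and $\Delta_i>\Delta_{i+1}$. So \eqref{eq:wedge} yields
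\[
1\leq\norm{\bp_i\wedge\bp_{i+1}}\ll q_{i+1}\Delta_i\ll q_{i+1}^{1-\nu}.
\]
Hence $\nu\leq1$, which proves $\hlambda\leq1$.

For the second inequality we may assume that $\lambda$ is finite. Fix $\ell>\lambda$. For large $i$ we have $\Delta_i\geq q_i^{-\ell}$, and so $q_i\gg q_{i+1}^{\nu/\ell}$. There are infinitely many $i$ for which $\bp_{i-1},\bp_i,\bp_{i+1}$ are linearly independent: otherwise a single rational plane would contain all but finitely many $\bp_i$, hence also $\bu=\lim\bp_i/q_i$. For these $i$, \eqref{eq:det} gives
\[
1\leq6q_{i+1}\Delta_i\Delta_{i-1}\ll q_{i+1}^{1-\nu}q_i^{-\nu}\ll q_{i+1}^{1-\nu-\nu^2/\ell}.
\]
Thus $\nu^2\leq(1-\nu)\ell$. Letting $\nu\to\hlambda$ and $\ell\to\lambda$, we get $\hlambda^2\leq(1-\hlambda)\lambda$, as required.
\end{proof}

Since $0\leq\lmin\leq\hlambda$ and $t\mapsto t^2/(1-t)$ increases on $[0,1]$, the pair $(\lambda,\lmin)$ satisfies \eqref{eq:spectrum} whenever $\lambda>1/2$. Suppose instead that $\lambda=1/2$. For $\mu<1/2$, each solution of $E_{1/2,X}$ solves $E_{1/2,\mu,X}$. Dirichlet's theorem then gives $\lmin\geq1/2$, so $\lmin=1/2$. Thus no values occur other than those listed in Theorem~\ref{thm:main}.

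\section{Pairs with prescribed approximations}\label{sec:construction}

In this section we fix two sequences of real numbers $(H_k)_{k\geq0}$ and $(D_k)_{k\geq0}$ such that
\begin{equation}\label{eq:data}
H_0=D_0=1\quad\textrm{and}\quad H_k\leq D_k\leq\tfrac12H_{k+1}\quad(k\geq0),
\end{equation}
and we put
\[
X_{k+1}=H_kD_k\quad(k\geq0).
\]
Each of the three sequences starts at $1$ and at least doubles at every step.

\subsection{The construction}

\begin{Lem}\label{lem:step}
Let $A,B,T$ be positive numbers with $T\geq2A$ and $AT\geq B$. Let $\ba,\bb\in\ZZ^3$ be primitive and orthogonal, with $2A\leq\norm{\ba}\leq4A$ and $\norm{\bb}\leq4B$. Then there is $\bz\in\ZZ^3$ with
\[
\ba\wedge\bz=\bb\quad\textrm{and}\quad 2T\leq\norm{\bz}\leq4T.
\]
This point is primitive and orthogonal to $\bb$.
\end{Lem}

\begin{proof}
Choose $\bw\in\ZZ^3$ with $\ba\cdot\bw=1$, and put $\bz(t)=\bb\wedge\bw+t\ba$ for $t\in\RR$. Then
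\[
\ba\wedge\bz(t)=(\ba\cdot\bw)\bb-(\ba\cdot\bb)\bw=\bb.
\]
The point of this line which is orthogonal to $\ba$ therefore has norm $\norm{\bb}/\norm{\ba}\leq2B/A\leq2T$. Hence $\norm{\bz(t)}=3T$ for some real $t$. Rounding $t$ to a nearest integer moves $\bz(t)$ by at most $\norm{\ba}/2\leq T$ and gives the required $\bz$. The last assertion follows from $\ba\wedge\bz=\bb$, since $\bb$ is primitive.
\end{proof}

\begin{Prop}\label{prop:construction}
There exist $\xi,\eta\in\RR$, with $1,\xi,\eta$ linearly independent over $\QQ$, and constants $C,c>0$ such that, for every $k\geq1$,
\begin{itemize}
\item[\textup{(a)}] the set $C\,\BB(X_k,1/D_k)$ contains a non-zero integer point $\bx_k$;
\item[\textup{(b)}] the set $c\,\BB(X_{k+1},1/D_k)$ contains no non-zero integer point.
\end{itemize}
\end{Prop}

\begin{proof}
Starting from $\by_0=(0,1,2)$ and $\bx_1=(0,2,-1)$, we build a sequence $\by_0,\bx_1,\by_1,\bx_2,\dots$ of primitive points, each orthogonal to the next, such that
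\begin{equation}\label{eq:chain}
2H_k\leq\norm{\by_k}\leq4H_k,\qquad 2X_k\leq\norm{\bx_k}\leq4X_k,\qquad \bx_k\wedge\bx_{k+1}=\pm\by_k.
\end{equation}
Suppose that $\by_{k-1}$ and $\bx_k$ are known. As $H_{k-1}H_k\geq H_{k-1}D_{k-1}=X_k$, Lemma~\ref{lem:step} applies to $(\ba,\bb)=(\by_{k-1},\bx_k)$ with $(A,B,T)=(H_{k-1},X_k,H_k)$, and provides $\by_k$. As $X_kX_{k+1}\geq H_k$, it applies next to $(\bx_k,\by_k)$ with $(A,B,T)=(X_k,H_k,X_{k+1})$, and provides $\bx_{k+1}$. We change the sign of $\bx_{k+1}$ if necessary, so that $\bx_k\cdot\bx_{k+1}\geq0$.

Consecutive unit vectors $\bv_k=\bx_k/\norm{\bx_k}$ make an angle of at most $\pi/2$, so \eqref{eq:chain} gives
\[
\norm{\bv_{k+1}-\bv_k}\leq\sqrt2\,\norm{\bv_k\wedge\bv_{k+1}}\leq\frac{\sqrt2\,H_k}{X_kX_{k+1}}=\frac{\sqrt2}{X_kD_k}.
\]
These bounds decrease at least geometrically. Hence $\bv_k$ tends to a unit vector $\bv$ with $\norm{\bv_k-\bv}\ll1/(X_kD_k)$, and the points $\br_k=\bx_k-\norm{\bx_k}\bv$ satisfy $\norm{\br_k}\ll1/D_k$.

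Let $\bw\in\ZZ^3$ be orthogonal to $\bv$. The integers $\bw\cdot\bx_k=\bw\cdot\br_k$ tend to $0$, so they vanish for large $k$. Then $\bw$ is an integer multiple of the primitive point $\by_k=\pm\bx_k\wedge\bx_{k+1}$ for all large $k$. Since $\norm{\by_k}\to\infty$, this forces $\bw=0$. Therefore $\bv$ is proportional to a point $\bu=(1,\xi,\eta)$ whose coordinates are linearly independent over $\QQ$. For this pair we have $\Delta(\bx_k)=\Delta(\br_k)\ll1/D_k$ and $\NNN(\bx_k)\leq4X_k$, which proves (a).

For (b), choose $c>0$ with $6cC^2<1$ and $5\norm{\bu}cC<2$. Write $\BB=\BB(X_{k+1},1/D_k)$ and let $\bz\in c\,\BB$ be an integer point. Both $\bx_k$ and $\bx_{k+1}$ lie in $C\,\BB$. Since $X_{k+1}/D_k=H_k\leq D_k$, the estimates \eqref{eq:det} and \eqref{eq:wedge} give
\[
|\bz\cdot\by_k|=|\det(\bz,\bx_k,\bx_{k+1})|\leq6cC^2\frac{H_k}{D_k}<1,\qquad
\norm{\bz\wedge\bx_i}\leq5\norm{\bu}cCH_k<\norm{\by_k}
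\]
for $i=k,k+1$. By the first inequality, $\bz$ is orthogonal to $\by_k$, as are $\bx_k$ and $\bx_{k+1}$. So $\bz\wedge\bx_k$ and $\bz\wedge\bx_{k+1}$ are integer multiples of the primitive point $\by_k$. By the second inequality, both vanish. As $\bx_k$ and $\bx_{k+1}$ are linearly independent, we conclude that $\bz=0$.
\end{proof}

\subsection{Computation of $\lambda$ and $\lmin$}

Put $\lambda_k=\log D_k/\log X_k$ for $k\geq2$. The following lemma takes the place of the formulas in terms of minimal points found in \cite[(11)]{Fischler} and \cite[\S2]{Poels}.

\begin{Lem}\label{lem:exponents}
Let $0\leq\theta<\lambda\leq+\infty$ and $0\leq\alpha\leq1$. Suppose that there are indices $k_1<k_2<\cdots$ with
\[
\lim_{j\to\infty}\lambda_{k_j}=\lambda\quad\textrm{and}\quad\lim_{j\to\infty}\frac{\log D_{k_j}}{\log X_{k_{j+1}}}=\alpha,
\]
and that $\lambda_k\leq\theta$ for all other large $k$. Then the pair of Proposition~\ref{prop:construction} has $\lambda(\xi,\eta)=\lambda$ and $\lmin(\xi,\eta)=\alpha$.
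\end{Lem}

\begin{proof}
For an integer point $\bz$ with $\NNN(\bz)$ large, define $k=k(\bz)$ by $cX_k<\NNN(\bz)\leq cX_{k+1}$. Property (b) gives $\Delta(\bz)>c/D_k$. If moreover $\Delta(\bz)\leq\NNN(\bz)^{-\mu}$ for a fixed $\mu>0$, then $D_k>c^{1+\mu}X_k^\mu$. Thus, as $\NNN(\bz)\to\infty$,
\begin{equation}\label{eq:good}
\Delta(\bz)\leq\NNN(\bz)^{-\mu}\quad\Longrightarrow\quad\lambda_{k(\bz)}\geq\mu-o(1).
\end{equation}
For fixed $\nu>0$, the solutions $\bz$ of $E_{\nu,X}$ satisfy $\Delta(\bz)\leq\NNN(\bz)^{-\nu}$. Also $\NNN(\bz)$ and $k(\bz)$ tend to infinity with $X$, because $\xi$ is irrational. So \eqref{eq:good} shows that $\lambda(\xi,\eta)\leq\limsup\lambda_k=\lambda$.

Now fix $\mu$ with $\theta<\mu<\lambda$. For large $j$, property (a) gives
\begin{equation}\label{eq:marked}
1\leq\NNN(\bx_{k_j})\leq CX_{k_j}\quad\textrm{and}\quad\Delta(\bx_{k_j})\leq C/D_{k_j}\leq(CX_{k_j})^{-\mu}\leq\NNN(\bx_{k_j})^{-\mu},
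\end{equation}
where the very first inequality holds since $\bx_{k_j}\neq0$ and $\Delta(\bx_{k_j})<1$. Hence $\lambda(\xi,\eta)\geq\mu$. As $\mu$ is arbitrary, $\lambda(\xi,\eta)=\lambda$. It remains to show that $\hlambda_\mu(\xi,\eta)=\alpha$.

Let $0<\nu<\alpha$. Given a large $X$, choose $j$ with $CX_{k_j}\leq X<CX_{k_{j+1}}$. Then $C/D_{k_j}\leq(CX_{k_{j+1}})^{-\nu}\leq X^{-\nu}$, so $\bx_{k_j}$ solves $E_{\nu,\mu,X}$ by \eqref{eq:marked}. This proves $\hlambda_\mu(\xi,\eta)\geq\alpha$, an inequality which is trivial if $\alpha=0$.

Conversely, let $\nu>0$ be such that $E_{\nu,\mu,X}$ is solvable for all large $X$. Take a solution $\bz$ for $X=cX_{k_{j+1}}$, with $j$ large. Then $k(\bz)<k_{j+1}$. Moreover $k(\bz)$ is large and $\lambda_{k(\bz)}>\theta$ by \eqref{eq:good}, so $k(\bz)$ is one of $k_1,\dots,k_j$. It follows that
\[
(cX_{k_{j+1}})^{-\nu}\geq\Delta(\bz)>c/D_{k(\bz)}\geq c/D_{k_j}.
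\]
Taking logarithms and letting $j\to\infty$, we obtain $\nu\leq\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $(\lambda,\alpha)$ be $(1/2,1/2)$ or satisfy \eqref{eq:spectrum}. In view of Section~\ref{sec:constraints}, we only have to find sequences which satisfy \eqref{eq:data} and the hypotheses of Lemma~\ref{lem:exponents}.

\medskip
\noindent\textbf{First case: $\alpha\geq1/2$.} If $\alpha<1$, put
\[
s=\frac{\alpha}{1-\alpha}\quad\textrm{and}\quad t=\frac{(1-\alpha)\lambda}{\alpha^2}.
\]
If $\alpha=1$, then $\lambda=+\infty$ and we put $s=+\infty$, $t=1$. Our assumptions ensure that $s,t\in[1,+\infty]$, and we have $st\alpha=\lambda$. Let $s_k=\min(s,k+1)$ and $t_k=\min(t,k+1)$, and define
\[
H_0=1,\qquad D_k=H_k^{s_k},\qquad H_{k+1}=2D_k^{t_k}\qquad(k\geq0).
\]
Then \eqref{eq:data} holds, and as $k\to\infty$ we have
\[
\frac{\log D_k}{\log X_{k+1}}=\frac{s_k}{1+s_k}\longrightarrow\alpha,\qquad
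\lambda_{k+1}=s_{k+1}\Big(t_k+\frac{\log2}{\log D_k}\Big)\frac{s_k}{1+s_k}\longrightarrow st\alpha=\lambda.
\]
So Lemma~\ref{lem:exponents} applies with $k_j=j$ and $\theta=0$.

\medskip
\noindent\textbf{Second case: $\alpha<1/2$.} Here $1/(2\alpha)$ and $2\lambda$ belong to $(1,+\infty]$. Choose successively positive integers $m_1<n_1<m_2<n_2<\cdots$ with
\[
\frac{n_j}{m_j}\longrightarrow\frac1{2\alpha}\quad\textrm{and}\quad\frac{m_{j+1}}{n_j}\longrightarrow2\lambda.
\]
Let $e_0=0$, let $e_1<e_2<\cdots$ be the integers which lie in $\bigcup_j[m_j,n_j]$, and define
\[
H_k=D_k=2^{e_k}\qquad(k\geq0).
\]
Then \eqref{eq:data} holds, $X_k=4^{e_{k-1}}$ and $\lambda_k=e_k/(2e_{k-1})$. Define $k_j$ by $e_{k_j}=m_j$. As $j\to\infty$ we have
\[
\lambda_{k_j}=\frac{m_j}{2n_{j-1}}\longrightarrow\lambda,\qquad
\frac{\log D_{k_j}}{\log X_{k_{j+1}}}=\frac{m_j}{2n_j}\longrightarrow\alpha.
\]
Along the remaining indices $e_k=e_{k-1}+1$, so that $\lambda_k\to1/2$. Hence Lemma~\ref{lem:exponents} applies with any $\theta\in(1/2,\lambda)$, and the theorem is proved.\qed

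\section{Final remarks}\label{sec:remarks}

The uniform exponent of our examples can be read from Proposition~\ref{prop:construction}. Using (a) for $CX_k\leq X<CX_{k+1}$ and (b) for $X=cX_{k+1}$, we find
\[
\hlambda(\xi,\eta)=\liminf_{k\to\infty}\frac{\log D_k}{\log X_{k+1}}.
\]
For the sequences of Section~\ref{sec:proof} this equals $\max(\alpha,1/2)$. Each point of the spectrum is thus attained with the smallest value of $\hlambda$ that the inequalities $\hlambda\geq\lmin$ and $\hlambda\geq1/2$ allow. In particular, the first case and Proposition~\ref{prop:jarnik} also recover Laurent's description of the spectrum of $(\lambda,\hlambda)$ \cite[Corollary~2]{Laurent}.

Poëls asks in \cite[\S5]{Poels} for the spectrum of the triple $(\lambda,\hlambda,\lmin)$. The preceding remark determines its part where $\hlambda=\max(\lmin,1/2)$. We do not address the rest of that question.

\end{document}
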